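\documentclass[twocolumn,epjc3]{svjour3}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\m}{\,\mathrm{m}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\n}{\hat{\mathbf{n}}}
\journalname{Eur. Phys. J. C}

\begin{document}

\title{Tests of CPT invariance in gravitational waves with causality and GW170817}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
CPT violation in gravity would split the frequencies of the two circular polarizations of a gravitational wave by $\pm\zeta k^{2}$. Searches for the resulting birefringence quote uncertainties on $\zeta$ down to $6\times10^{-17}\m$. We show that causality ties $\zeta$ to the low-frequency speed of gravity $c_T$. If the vacuum is stable, no signal outruns light, and the non-dissipative derivative expansion of the dispersion relation holds for wave numbers below $\Lambda$, then $|\zeta|\le2(1-c_T)/\Lambda$. This inequality is valid in each direction, for arbitrary higher-order terms and arbitrary mixing of the polarizations. In the isotropic case, the timing of GW170817 then gives $|\zeta|\le6\times10^{-15}/\Lambda$. The limit is $3\times10^{-19}\m$ for $\Lambda^{-1}=50\,\mu\mathrm{m}$, about 200 times below the tightest waveform limit, and $1.2\times10^{-30}\m$ for $\Lambda=1\GeV$. Adding published pulsar limits, we bound all sixteen dimension-5 coefficients simultaneously by $10^{-7}/\Lambda$. An explicit causal model shows that the dependence on $\Lambda$ cannot be removed.
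\end{abstract}

\section{Introduction}

CPT invariance follows from locality and Lorentz symmetry in quantum field theory, so any failure of it would point to new physics. It has been examined in many systems \cite{tables}, with exceptional precision in the polarization of gamma-ray bursts \cite{Toma}. The limits in the gravitational sector are far weaker. Yet quantum gravity is a leading motivation for CPT violation, for instance through the spontaneous breaking of Lorentz symmetry \cite{KS,K04}.

In the effective field theory of linearized gravity, the leading CPT-odd operators have dimension five and make gravitational waves (GWs) birefringent \cite{KM}. Their isotropic part gives
\begin{equation}\label{eq:disp}
\omega^{2}=k^{2}\pm2\zeta k^{3}\ ,
\end{equation}
where the signs label the circular polarizations and $\hbar=c=1$. From the ten binary black holes of GWTC-1, Wang and Zhao \cite{WZ} found $\zeta=0.14^{+0.22}_{-0.31}\times10^{-15}\m$. With the third observing run, Zhao, Cao and Wang \cite{ZCW} reported
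\begin{equation}\label{eq:best}
\zeta=4.07^{+5.91}_{-5.79}\times10^{-17}\m
\end{equation}
at 68\% confidence level. This is the tightest waveform limit known to us. Other analyses of the first three runs give 90\% limits of order $10^{-15}\m$ \cite{WBSZ,Haegel}. Anisotropic birefringence has also been searched for \cite{Shao20,Haegel}, and a joint Bayesian fit bounds its sixteen coefficients at the level of $10^{-13}\m$ \cite{Haegel}. Birefringence tests have since been extended to GWTC-4.0 \cite{GWTC4}.

Two other kinds of constraint have been considered. The speed measurement from GW170817 \cite{GRB} has been applied to the shift $2\zeta k$ of the group velocity in the detector band \cite{NK,Jenks}, which gives only $|\zeta|\lesssim10^{-9}\m$. Gravitational Cherenkov radiation gives very strong limits on polarization-independent dispersion \cite{KT,KY}, but these use the dispersion relation at momenta of $10^{8}\GeV$ and above.

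In this work we constrain $\zeta$ through causality. We enlarge Eq.~\eqref{eq:disp} by allowing a low-frequency speed $c_T=1-\delta$ and arbitrary higher-order terms, and prove that
\begin{equation}\label{eq:main}
|\zeta|\le\frac{2\delta}{\Lambda}\ ,
\end{equation}
where $\Lambda$ is any wave number up to which the derivative expansion holds. Since GW170817 limits $\delta$ to $3\times10^{-15}$, Eq.~\eqref{eq:main} improves on Eq.~\eqref{eq:best} as soon as $\Lambda^{-1}$ is shorter than a centimeter. The result is conditional on two hypotheses, stated in section~\ref{sec:theory}, which the waveform searches do not need. It uses published measurements and no new analysis of strain data.

Our approach builds on Heller, Serantes, Spali\'nski and Withers \cite{H1,H2}. They showed that causal modes obey $\im\omega\le|\im k|$, and used this to bound transport coefficients in units of the radius of convergence; see also Ref.~\cite{Gav}. Microcausality bounds on dispersion relations have recently been developed further in Refs.~\cite{CMM,PS}, the latter drawing on the typically real functions of Rogosinski \cite{Rog}. For a single analytic branch, Eq.~\eqref{eq:main} reduces to Rogosinski's coefficient inequality, for which we claim no novelty. Causality has also been used to constrain dynamical Chern--Simons gravity on curved backgrounds \cite{CH}. To our knowledge, the resulting limits on GW birefringence are new. So is the proof of Eq.~\eqref{eq:main} for two mixed polarizations, whose frequencies need not be separately analytic.

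Section~\ref{sec:theory} sets out the dispersion relation and the hypotheses. Section~\ref{sec:method} proves Eq.~\eqref{eq:main} and examines its sharpness. Section~\ref{sec:result} derives the observational limits, and section~\ref{sec:last} concludes.

\section{Theory}\label{sec:theory}

We consider linearized gravity on a flat background with constant coefficients. Matter and light are Lorentz invariant, as is usual in tests of the pure gravity sector. Let $\n$ point to the source, and let the $z$ axis point along the direction of propagation.

For fields that depend only on $t$ and $z$, the strains $h_{+}=(h_{xx}-h_{yy})/2$ and $h_{\times}=h_{xy}$ are gauge invariant. The corresponding components of the stress tensor are conserved for any dependence on $t$ and $z$. The $2\times2$ retarded response $G(t,z)$ of these strains to these stresses is therefore physical and involves no nonlocal projection. Our first hypothesis concerns this response.

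\smallskip\noindent\textbf{(C) Causality and stability.} \emph{$G(t,z)$ is a tempered distribution supported in $t\ge|z|$.}\smallskip

Temperedness excludes exponential instabilities. The support condition says that no gravitational signal arrives before light. It does not require a Lorentz-invariant vacuum. In a relativistic field theory, commutators vanish at spacelike separation as operators, and hence also in states that break Lorentz symmetry spontaneously \cite{Hui}.

On the support of $G$ we have
\begin{equation}
|e^{i\omega t-ikz}|\le e^{-(\im\omega-|\im k|)t}\ .
\end{equation}
Hence $\tilde G(\omega,k)=\int dt\,dz\,e^{i\omega t-ikz}G(t,z)$ is holomorphic in the tube $\im\omega>|\im k|$.

The general dispersion relation of the two GW polarizations \cite{KM} can be written as
\begin{equation}\label{eq:branches}
\omega_{\pm}(k)=k-S(k)\pm\sqrt{D(k)}\ ,
\end{equation}
where $S$ and $D$ are power series that begin as
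\begin{equation}\label{eq:SD}
S=\delta\,k+\mathcal{O}(k^{2})\ ,\qquad D=\zeta^{2}k^{4}+\mathcal{O}(k^{5})\ .
\end{equation}
The real numbers $\delta$ and $\zeta$ may depend on direction. At leading order in the coefficients of Ref.~\cite{KM},
\begin{align}
\delta(\n)&=\sum_{j\le2,\,m}Y_{jm}(\n)\,k^{(4)}_{(I)jm}\ ,\\
\zeta(\n)&=\sum_{j\le3,\,m}Y_{jm}(\n)\,k^{(5)}_{(V)jm}\ .\label{eq:harm}
\end{align}
Anisotropic operators of dimension six and higher mix the circular polarizations. Then $D$ need not be a perfect square, and $\omega_{\pm}$ can have branch points at arbitrarily small complex $k$. We therefore state the second hypothesis in terms of $S$ and $D$.

\smallskip\noindent\textbf{(E) Validity of the effective theory.} \emph{The series $S$ and $D$ have real coefficients and converge for $|k|<\Lambda$. The response $\tilde G$ continues meromorphically to a region $|k|<\Lambda$, $|\omega|<W$ that contains both branches \eqref{eq:branches}, and has poles on them.}\smallskip

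Real coefficients mean that the vacuum does not absorb GWs below the cutoff, as is the case for the real action of Ref.~\cite{KM}. Nothing is assumed about the sizes of the higher-order terms or about the spectrum above $\Lambda$.

In the isotropic case, (E) follows from the usual meaning of a cutoff. Angular momentum about the $z$ axis is conserved, so the combinations $h_{+}\mp ih_{\times}$ decouple. Their responses are proportional to $1/P(\omega,k)$ and $1/P(-\omega,-k)$, where
\begin{equation}
P(\omega,k)=\omega^{2}-k^{2}-\Pi(\omega,k)\ .
\end{equation}
Suppose that $\Pi$ is a real power series converging for $|k|<\Lambda$ and $|\omega|<2\Lambda$, and that it remains a moderate correction there, $|\Pi|\le(|\omega|^{2}+|k|^{2})/5$. Put $\omega=wk$. On the circle $|w-1|=1/2$,
\begin{equation}
|\Pi/k^{2}|\le13/20<3/4\le|w^{2}-1|\ .
\end{equation}
By Rouch\'e's theorem there is exactly one root $w(k)$ inside the circle. Being simple and unique, it is holomorphic in $k$ and real for real $k$. The two branches are $\Omega(k)=kw(k)$ and $-\Omega(-k)$, namely
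\begin{equation}\label{eq:iso}
\omega_{\pm}=(1-\delta)k\pm\zeta k^{2}+\mathcal{O}(k^{3})\ .
\end{equation}
Thus (E) holds, and $\zeta$ is the parameter of Eq.~\eqref{eq:disp}.

Returning to the general case, $\tilde G$ has no poles in the tube. Hypotheses (C) and (E) therefore give the inequality of Ref.~\cite{H1} for both branches,
\begin{equation}\label{eq:mode}
\im\omega_{\pm}(k)\le|\im k|\ ,\qquad|k|<\Lambda\ .
\end{equation}

\section{Method}\label{sec:method}

We derive Eq.~\eqref{eq:main} in a form that also tolerates a small violation of Eq.~\eqref{eq:mode}. Fix $\rho<\Lambda$ and $\epsilon\ge0$. Suppose that $\im\omega_{\pm}\le\im k+\epsilon$ on the semicircle $k=\rho e^{i\theta}$, $0\le\theta\le\pi$. The two signs in Eq.~\eqref{eq:branches} together give
\begin{equation}\label{eq:key}
|\im\sqrt{D}|\le\im S+\epsilon
\end{equation}
on this semicircle.

For any series $F=\sum_n F_{n}k^{n}$ with real coefficients that converges on a neighborhood of $|k|\le\rho$, orthogonality of the sines gives
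\begin{equation}\label{eq:sine}
F_{n}\rho^{n}=\frac{2}{\pi}\int_{0}^{\pi}\im F(\rho e^{i\theta})\sin n\theta\,d\theta\ ,\quad n\ge1\ .
\end{equation}
Taking $F=S$ and $n=1$, and using Eq.~\eqref{eq:key}, we find $\delta\rho+4\epsilon/\pi\ge0$. This settles the case $\zeta=0$ of Eq.~\eqref{eq:robust} below, so we now take $\zeta\neq0$.

We cannot use Eq.~\eqref{eq:sine} for $\sqrt{D}$, which may be two-valued. Instead we construct a single-valued function whose imaginary part is no larger on the circle. Assume first that $D$ has no zero on $|k|=\rho$. Let $a_{1},\dots,a_{N}$ be the zeros of $D/k^{4}$ in $|k|<\rho$, counted with multiplicity. None of them is at the origin. Following the classical device of F.~Riesz, we divide them out with the Blaschke product
\begin{equation}
B(k)=\prod_{i=1}^{N}\frac{|a_{i}|}{a_{i}}\,\frac{\rho\,(a_{i}-k)}{\rho^{2}-\bar a_{i}k}\ .
\end{equation}
It satisfies $|B|=1$ on $|k|=\rho$ and $0<B(0)\le1$. Its Taylor coefficients are real, because the zeros are symmetric under complex conjugation.

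The function $D/(k^{4}B)$ is holomorphic and has no zeros on a disc slightly larger than $|k|\le\rho$. It therefore has a holomorphic square root $H$ with real coefficients, such that
\begin{equation}\label{eq:H}
D=k^{4}BH^{2}\ ,\qquad H(0)=\frac{|\zeta|}{\sqrt{B(0)}}\ge|\zeta|\ .
\end{equation}
Now define
\begin{equation}
T(k)=\frac{\rho\,kH(k)}{2}\left[1+\frac{k^{2}B(k)}{\rho^{2}}\right]\ .
\end{equation}
This function is holomorphic, has real coefficients, and has linear coefficient $T_{1}=\rho H(0)/2$.

At a point of the circle $|k|=\rho$, let $g$ be either value of $\sqrt{D}$ and set $q=g/(\rho kH)$. By Eq.~\eqref{eq:H}, $q^{2}=k^{2}B/\rho^{2}$, so $|q|=1$. Hence
\begin{equation}
T=\frac{g}{2q}\,(1+q^{2})=g\re q\ ,
\end{equation}
and $|\im T|\le|\im g|$. Combining this with Eqs.~\eqref{eq:key} and \eqref{eq:sine}, we obtain
\begin{align}
\frac{\rho^{2}H(0)}{2}&=\frac{2}{\pi}\int_{0}^{\pi}\im T\,\sin\theta\,d\theta\nonumber\\
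&\le\frac{2}{\pi}\int_{0}^{\pi}(\im S+\epsilon)\sin\theta\,d\theta
=\delta\rho+\frac{4\epsilon}{\pi}\ .
\end{align}
Since $|\zeta|\le H(0)$, it follows that
\begin{equation}\label{eq:robust}
|\zeta|\le\frac{2}{\rho}\left(\delta+\frac{4\epsilon}{\pi\rho}\right)\ .
\end{equation}
If $D$ has zeros on the circle, we apply the argument to slightly smaller circles and pass to the limit, using the continuity of both sides of Eq.~\eqref{eq:key}. Under (C) and (E) we may set $\epsilon=0$ and let $\rho\to\Lambda$. This proves Eq.~\eqref{eq:main}, together with $\delta\ge0$, in every direction.

Next we check that a timing measurement at $k\ll\Lambda$ determines $\delta$. All implied constants in this argument are absolute. Since $\im S\ge0$ on the upper semicircles and $|\sin n\theta|\le n\sin\theta$, Eq.~\eqref{eq:sine} gives Rogosinski's inequality \cite{Rog},
\begin{equation}\label{eq:rog}
|S_{n}|\le n\,\delta\,\Lambda^{1-n}\ .
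\end{equation}
Thus $S'(k)=\delta\,[1+\mathcal{O}(k/\Lambda)]$.

To control the splitting, we use $|D|=2(\im\sqrt D)^{2}+\re D$. The last term averages to zero on circles about the origin. By Eq.~\eqref{eq:key}, its complex conjugate, and Eq.~\eqref{eq:rog}, the mean of $|D|$ on $|k|=\Lambda/2$ is therefore $\mathcal{O}(\delta^{2}\Lambda^{2})$. Put $E=D/k^{4}$. Cauchy's formula shows that $E$ and $\Lambda^{2}E''$ are $\mathcal{O}(\delta^{2}/\Lambda^{2})$ for $|k|\le\Lambda/4$. On the real axis $\im S=0$, so Eq.~\eqref{eq:key} forces $E\ge0$. Expanding $E(k\pm h)\ge0$ to second order, with $h$ a small fixed multiple of $\Lambda^{2}\sqrt{E(k)}/\delta$, gives $|E'|=\mathcal{O}(\delta\sqrt{E}/\Lambda^{2})$ for real $|k|\le\Lambda/8$. The derivative of $k^{2}\sqrt E$ is then $\mathcal{O}(\delta k/\Lambda)$, and both group velocities obey
\begin{equation}\label{eq:vg}
1-\frac{d\omega_{\pm}}{dk}=\delta\,[1+\mathcal{O}(k/\Lambda)]\ .
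\end{equation}
For frequencies below $2\,\mathrm{kHz}$ and $\Lambda^{-1}\le1\,\mathrm{cm}$, we have $k/\Lambda<5\times10^{-7}$. The correction is negligible.

Finally, two examples show how little room Eq.~\eqref{eq:main} leaves. For $0<\delta<1$, let $x=1-\delta^{1/3}$ and consider the isotropic branch
\begin{equation}
\Omega(k)=k-\frac{\delta\,k}{(1+u)^{2}}\ ,\qquad u=\frac{xk}{\Lambda}\ .
\end{equation}
One finds $\im\Omega=(1-r)\im k$, where for $|k|<\Lambda$
\begin{equation}
0\le r=\delta\,\frac{1-|u|^{2}}{|1+u|^{4}}\le\frac{2\delta}{(1-x)^{3}}=2\ .
\end{equation}
Both $\Omega(k)$ and $-\Omega(-k)$ thus satisfy Eq.~\eqref{eq:mode}, while $\zeta=2\delta(1-\delta^{1/3})/\Lambda$. The constant 2 is therefore the best that Eq.~\eqref{eq:mode} allows.

The second example is a complete response function, describing waves coupled to a chiral resonance at frequency $\mu$. For $a,\mu>0$, take
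\begin{align}
P(\omega,k)&=[\,p(\omega)-k\,]\,[\,k-p(-\omega)\,]\ ,\nonumber\\
p(\omega)&=\omega+\frac{a\mu\,\omega}{\mu-\omega}\ .\label{eq:model}
\end{align}
For $\im\omega>0$, both $p(\omega)$ and $-p(-\omega)$ have imaginary part at least $\im\omega$. Hence $|P|\ge(\im\omega-|\im k|)^{2}$ in the tube, and the same holds for $P(-\omega,-k)$. A function that is holomorphic in the tube and bounded by an inverse power of the distance to its boundary is the transform of a tempered distribution supported in $t\ge|z|$ \cite{Vlad}. So (C) holds.

The equation $p(\omega)=k$ is a quadratic in $\omega$, with discriminant
\begin{equation}
k^{2}+2(a-1)\mu k+(1+a)^{2}\mu^{2}\ .
\end{equation}
Both zeros of the discriminant have modulus $(1+a)\mu$, so (E) holds with $\Lambda=(1+a)\mu$. Inverting $k=(1+a)\omega+a\omega^{2}/\mu+\dots$, we get
\begin{equation}\label{eq:modelzeta}
\delta=\frac{a}{1+a}\ ,\qquad|\zeta|=\frac{\delta(1-\delta)}{\Lambda}\ .
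\end{equation}
This is a model of the plane-wave tensor sector only. It suffices to show that no argument based on (C) and (E) can improve Eq.~\eqref{eq:main} by more than a factor $2/(1-\delta)$.

\section{Results and Discussion}\label{sec:result}

GRB 170817A was observed $1.74\pm0.05\,\mathrm{s}$ after the merger GW170817. Taking a conservative distance of $26\,\mathrm{Mpc}$, and allowing the gamma rays to be emitted up to $10\,\mathrm{s}$ after the merger, Ref.~\cite{GRB} obtained
\begin{equation}\label{eq:speed}
-3\times10^{-15}\le v_{\mathrm{GW}}-1\le7\times10^{-16}\ .
\end{equation}
By Eq.~\eqref{eq:vg}, $\delta\le3\times10^{-15}$ along this line of sight. For isotropic propagation, Eq.~\eqref{eq:main} gives our main constraint,
\begin{equation}\label{eq:limit}
|\zeta|\le\frac{6\times10^{-15}}{\Lambda}
=3\times10^{-19}\m\times\frac{\Lambda^{-1}}{50\,\mu\mathrm{m}}\ .
\end{equation}

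Tab.~\ref{tab:1} lists this limit for several cutoffs. Our reference value of $50\,\mu\mathrm{m}$ is roughly the shortest separation at which Newton's law has been verified at gravitational strength \cite{Lee}. That experiment motivates this value but does not prove (E), since it would miss very weakly coupled states. At the reference value, the limit is about $10^{3}$ times below the uncertainty of Ref.~\cite{WZ} and 200 times below that of Ref.~\cite{ZCW}. If CPT violation originates in high-energy physics, $\Lambda$ is much larger and so is the gain.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Lambda$ & $\Lambda^{-1}$ [m] & limit on $|\zeta|$ [m] & gain\\
\hline
$20\,\mu$eV & $10^{-2}$ & $6\times10^{-17}$ & $1$\\
$3.9$ meV & $5\times10^{-5}$ & $3\times10^{-19}$ & $200$\\
$1$ eV & $2\times10^{-7}$ & $1.2\times10^{-21}$ & $5\times10^{4}$\\
$1$ GeV & $2\times10^{-16}$ & $1.2\times10^{-30}$ & $5\times10^{13}$\\
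$100$ TeV & $2\times10^{-21}$ & $1.2\times10^{-35}$ & $5\times10^{18}$\\
\hline
\end{tabular}
\caption{Limits on the isotropic CPT-violating parameter from Eq.~\eqref{eq:limit}, under hypotheses (C) and (E). The gain is measured against the 68\% half-width of Eq.~\eqref{eq:best}. The last limit is shorter than the Planck length.}
\label{tab:1}
\end{table}

A rough estimate indicates that newer catalogs cannot close this gap. For $\zeta=3\times10^{-19}\m$, the phase $\zeta k^{2}L$ accumulated over $L=1\,\mathrm{Gpc}$ is $4\times10^{-5}$ at $100\,\mathrm{Hz}$ and $4\times10^{-4}$ at $300\,\mathrm{Hz}$. The tests of general relativity with GWTC-5.0 use 168 events, among them GW250114 with a signal-to-noise ratio of 77 \cite{GWTC5}. Even 168 events that loud would resolve a phase of only about $10^{-3}$.

Eq.~\eqref{eq:limit} can also be read without choosing a cutoff: the dimensionless coefficient $|\zeta|\Lambda$ is at most $6\times10^{-15}$. Waveform limits are often expressed through an energy scale $M_{\mathrm{PV}}=1/(2|\zeta|)$ \cite{WBSZ}, and we find $M_{\mathrm{PV}}\ge8\times10^{13}\Lambda$. In a theory obeying (C) and (E), $M_{\mathrm{PV}}$ therefore cannot be the scale at which the new physics enters.

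Complex wave numbers are essential to this conclusion. The branch $\Omega=(1-\delta)k+\zeta k^{2}-\zeta^{2}k^{3}/(3\delta)$ has group velocity $1-(\delta-\zeta k)^{2}/\delta$. This lies between 0 and 1 for all real $|k|<\Lambda$ whenever $|\zeta|\Lambda\le\sqrt{\delta}-\delta$. Requiring only a subluminal group velocity would thus permit $|\zeta|\Lambda\simeq5\times10^{-8}$, seven orders of magnitude above Eq.~\eqref{eq:limit}.

Higher-order CPT violation is constrained at the same time. For an analytic isotropic branch $\Omega=\sum_n\Omega_{n}k^{n}$, the proof of Eq.~\eqref{eq:rog} applies to $k-\Omega(k)$. It gives
\begin{equation}
|\Omega_{n}|\le3\times10^{-15}\,n\,\Lambda^{1-n}\ ,\qquad n\ge2\ .
\end{equation}
Even $n$ corresponds to CPT-odd terms of dimension $n+3$. At the reference cutoff, the dimension-7 coefficient obeys $|\Omega_{4}|\le1.5\times10^{-27}\m^{3}$.

We now drop isotropy. Eq.~\eqref{eq:limit} still holds for $\zeta(\n_{0})$, where $\n_{0}$ is the direction of GW170817. For other directions we need the anisotropy of $\delta$. In the gravitational Standard-Model Extension, $\delta=-\frac12\bar s^{\mu\nu}\hat p_{\mu}\hat p_{\nu}$ at first order, where $\hat p^{\mu}=(1,-\n)$ and $\bar s^{\mu\nu}$ is the dimension-4 coefficient \cite{KT}. Hence
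\begin{equation}
\delta(\n)=\text{const}+\mathbf{v}\cdot\n-\tfrac12\,\n\cdot Q\,\n\ ,
\end{equation}
where $|v_{J}|=|\bar s^{TJ}|$ and $Q$ is the traceless part of $\bar s^{JK}$.

Shao \cite{Shao14} constrained these eight components simultaneously with thirteen pulsar systems. The larger endpoints of his 68\% intervals, in absolute value, are as follows:
\begin{itemize}
\item $(5.3,\,8.5,\,5.9)\times10^{-9}$ for $\bar s^{TX}$, $\bar s^{TY}$, $\bar s^{TZ}$;
\item $(3.6,\,2.0,\,3.3)\times10^{-11}$ for $\bar s^{XY}$, $\bar s^{XZ}$, $\bar s^{YZ}$;
\item $10.1\times10^{-11}$ for $\bar s^{XX}-\bar s^{YY}$;
\item $12.3\times10^{-11}$ for $\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ}$.
\end{itemize}
Within these ranges $|\mathbf{v}|\le1.17\times10^{-8}$ and $(\operatorname{tr}Q^{2})^{1/2}\le1.15\times10^{-10}$. Fixing the constant with GW170817, we can write
\begin{equation}
\delta(\n)=\mathbf{v}\cdot(\n-\n_{0})+R(\n)\ ,\quad|R|\le1.2\times10^{-10}\ .
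\end{equation}
The square of the first term integrates over the sky to at most $16\pi|\mathbf{v}|^{2}/3$. Assuming (C) and (E) in all directions, Eqs.~\eqref{eq:main} and \eqref{eq:harm} and Parseval's identity give
\begin{align}
\Big(\sum_{jm}|k^{(5)}_{(V)jm}|^{2}\Big)^{1/2}
&\le\frac{2}{\Lambda}\left(\sqrt{\frac{16\pi}{3}}\,|\mathbf{v}|+\sqrt{4\pi}\max|R|\right)\nonumber\\
&<\frac{10^{-7}}{\Lambda}\ .\label{eq:sixteen}
\end{align}
This bounds all sixteen coefficients at once, with none set to zero. It passes the $10^{-13}\m$ level of Ref.~\cite{Haegel} for $\Lambda\gtrsim0.2\,\mathrm{eV}$, falls below $10^{-16}\m$ for $\Lambda\gtrsim200\,\mathrm{eV}$, and reaches $2\times10^{-23}\m$ for $\Lambda=1\GeV$. The number in Eq.~\eqref{eq:sixteen} is propagated from marginal intervals and is not a joint confidence limit. It scales linearly with those intervals and inherits the assumptions of Ref.~\cite{Shao14}.

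We turn to the uncertainties of Eq.~\eqref{eq:limit}. Neutron-star matter enters only through the delay $\tau$ between the merger and the emission of gamma rays. A different upper limit on the delay replaces $3\times10^{-15}$ by approximately $(\tau-1.7\,\mathrm{s})/(2.7\times10^{15}\,\mathrm{s})$. Allowing $\tau=100\,\mathrm{s}$ would weaken the limits in Tab.~\ref{tab:1} by a factor of about twelve.

Background curvature and loops of massless particles spoil exact analyticity, and they also blur the notion of a light cone \cite{dRT}. Eq.~\eqref{eq:robust} shows that such corrections are unimportant as long as their relative size $\epsilon/\rho$ on the chosen semicircle is well below $10^{-15}$. On dimensional grounds we expect $\epsilon/\rho\lesssim H_{0}/\rho$ from cosmic expansion and $\epsilon/\rho\lesssim G_{N}\rho^{2}$ from loops. At the reference cutoff these estimates are $4\times10^{-31}$ and $10^{-61}$, and both remain negligible throughout Tab.~\ref{tab:1}. Like Ref.~\cite{WZ}, we have taken the coefficients to be constant. If they evolve, our limit refers to the low-redshift universe.

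The two hypotheses are substantive. A theory with a fundamental preferred frame and signals faster than light evades (C). A theory with appreciable vacuum absorption or a sufficiently light resonance evades (E) at the quoted cutoffs. For example, the causal model \eqref{eq:model} with $\delta=3\times10^{-15}$ and $\Lambda^{-1}=3\,\mathrm{cm}$ has $|\zeta|\simeq10^{-16}\m$. Waveform searches remain the appropriate test of such theories.

\section{Conclusions}\label{sec:last}

We have shown that a causal and stable theory can make GWs birefringent only by slowing them down, so long as its non-dissipative derivative expansion holds. The quantitative statement is $|\zeta|\le2(1-c_T)/\Lambda$. It is valid in each direction and for arbitrary mixing of the polarizations, and an explicit causal response comes within about a factor of two of it.

With GW170817 the inequality gives $|\zeta|\le6\times10^{-15}/\Lambda$ for isotropic propagation. This is $3\times10^{-19}\m$ if the effective theory holds down to $50\,\mu\mathrm{m}$, and $1.2\times10^{-30}\m$ if it holds up to $1\GeV$. These limits are more than two and thirteen orders of magnitude below the tightest waveform result, respectively. With pulsar data, all sixteen dimension-5 coefficients are bounded by $10^{-7}/\Lambda$.

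The limits are linear in the speed deficit, so any more distant merger with a prompt electromagnetic counterpart will tighten them. Counterparts spread over the sky would also remove the need for pulsar data. Conversely, a detection of isotropic birefringence at $|\zeta|\simeq10^{-16}\m$ would imply either a failure of (C) or a breakdown of the non-dissipative effective theory at GW frequencies below about $3\,\mathrm{GHz}$.

\end{document}
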